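\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness without positivity]{Uniqueness without positivity\\ for the parabolic Bukhgeim--Klibanov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded potential in the heat equation is uniquely determined by a single solution, observed at one intermediate time and on an arbitrarily small subdomain. The snapshot is only required not to vanish identically. It may change sign and have zeros of any order. We also show that stability is of Lipschitz type when the zeros are simple, and that in general it is at best logarithmic.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a connected open set, let $I=(-T,T)$, and let $u$ solve
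\begin{equation}\label{heat}
\partial_tu-\Delta u+q(x)u=0\quad\text{in }\Omega\times I .
\end{equation}
We study the determination of $q$ from the snapshot $a=u(\cdot,0)$ and the values of $u$ in $\omega\times I$, where $\omega\subset\Omega$ is a nonempty open set.

This is one of the model problems for the method of Carleman estimates introduced by Bukhgeim and Klibanov \cite{BK}. Uniqueness is classical \cite{BK,Is,K92}, and global Lipschitz stability is due to Imanuvilov and Yamamoto \cite{IY98}. The large subsequent literature is surveyed in \cite{K13,Y09}. These results rest on the hypothesis
\begin{equation}\label{pos}
|a|>0\quad\text{wherever $q$ is unknown.}
\end{equation}
One can enforce \eqref{pos} by the maximum principle, or by a boundary control, if one is in charge of the experiment. It is a real restriction when the evolution is merely observed. Without it, the local form of the method identifies $q$ in the nodal domains of $a$ that meet $\omega$, and stops at their boundary. For $n=1$, Imanuvilov and Yamamoto \cite{IY24} have allowed finitely many simple zeros. To our knowledge, uniqueness for an arbitrary snapshot has remained open.

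The difficulty is the following. The difference $y$ of two solutions with the same snapshot satisfies an equation with right hand side $f(x)R(x,t)$, where $f$ is the difference of the potentials and $R$ is one of the solutions. The method divides by $R(x,0)$, and some condition on $R$ is indeed necessary. For $n=1$ set
\[
R=x^4-t,\qquad y=t\,x\,e^{-1/x},\qquad f=x^{-3}e^{-1/x},
\]
with $y$ and $f$ replaced by $0$ for $x\le0$. These functions are smooth, $\partial_ty-\partial_x^2y=fR$, and $y$ vanishes for $t=0$ and for $x\le 0$. Yet $f\not\equiv0$. Thus one zero of finite order destroys uniqueness for the source. Solutions of \eqref{heat} can have exactly such zeros, along whole hypersurfaces, as is shown by $x_n^4+12x_n^2t+12t^2$.

We shall prove that, nevertheless, \eqref{pos} can be dropped in the coefficient problem. All functions below are real valued. A solution is a distributional solution in $L^2_{loc}$, and is therefore continuous.

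\begin{theorem}\label{main}
Let $q_1,q_2\in L^\infty(\Omega)$ and let $u_1,u_2$ solve \eqref{heat} with $q=q_1,q_2$. Suppose that
\[
u_1(\cdot,0)=u_2(\cdot,0)\not\equiv0\ \text{ in }\Omega,\qquad u_1=u_2\ \text{ in }\omega\times I .
\]
Then $q_1=q_2$ almost everywhere in $\Omega$, and $u_1=u_2$ in $\Omega\times I$.
\end{theorem}

\begin{remark}
No boundary or initial condition is imposed, and $T$ and $\omega$ may be arbitrarily small. The only remaining hypothesis on the snapshot cannot be omitted, since $u\equiv0$ solves \eqref{heat} for every $q$.
\end{remark}

The zeros of $a$ do affect stability.

\begin{theorem}\label{stab}
Let $\Omega$ be bounded and $E>0$. Let $u_1,u_2$ solve \eqref{heat} with $q=q_1,q_2$, set $y=u_1-u_2$, $a=u_2(\cdot,0)$, and assume
\begin{equation}\label{apriori}
\|q_i\|_{L^\infty(\Omega)}\le E,\qquad \|u_i\|_{L^\infty(\Omega\times I)}\le E,\qquad \|a\|_{L^2(\Omega)}\ge1 .
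\end{equation}
\begin{enumerate}
\item[(i)] There is a nondecreasing function $\Theta$ with $\Theta(0+)=0$, depending only on $\Omega,\omega,T,E$, such that
\[
\|q_1-q_2\|_{L^1(\Omega)}\le\Theta\big(\|y(\cdot,0)\|_{H^2(\Omega)}+\|y\|_{L^2(\omega\times I)}\big).
\]
\item[(ii)] Let $n\ge2$, let some hyperplane meet $\Omega$ but not $\overline\omega$, and let $E$ be large. Then every such $\Theta$ satisfies $\Theta(\varepsilon)\ge c/\log(1/\varepsilon)$ for some $c>0$ and all small $\varepsilon$.
\item[(iii)] Let $\partial\Omega$ be smooth, $\|q_i\|_{W^{1,\infty}(\Omega)}\le E$, $u_i\in L^2_{loc}(I;H^1_0(\Omega))$, and $|a|+|\nabla a|\ge1/E$ in $\Omega$. Then, with $I'=(-T/2,T/2)$ and $C$ depending only on $\Omega,\omega,T,E$,
\[
\|q_1-q_2\|_{L^2(\Omega)}\le C\big(\|y(\cdot,0)\|_{H^3(\Omega)}+\|y\|_{H^2(I';L^2(\omega))}\big).
\]
\end{enumerate}
\end{theorem}

In Section 2 we deduce Theorem \ref{main} from three results. The first shows that it suffices to cross a hypersurface on which $u$ has constant order of vanishing. The second crosses it when $q_1-q_2$ vanishes there to infinite order. The third shows that this last condition is automatic, although the potentials are only bounded. They are proved in Sections 3, 4 and 5. Theorem \ref{stab} is proved in Section 6.

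\section{Proof of the main theorem}
We write $Q_r(z,t_0)=B_r(z)\times(t_0-r^2,t_0+r^2)$, $Q_r(z)=Q_r(z,0)$, $Q_r=Q_r(0)$, and
\[
L=\partial_t-\Delta+q_1 .
\]
Two known facts will be used. First, let $Lv=g$, where all time derivatives of $g$ are locally bounded. Since $L$ commutes with $\partial_t$, the interior $L^p$ estimates give $\partial_t^kv\in W^{2,1}_{p,loc}$ for all $k$ and $p<\infty$. For concentric cylinders with $r\le1$ they also give
\begin{equation}\label{int}
r^{2k}\sup_{Q_r}\big(|\partial_t^kv|+r|\nabla\partial_t^kv|\big)\le C_k\Big(\sup_{Q_{2r}}|v|+\sum_{j\le k}r^{2j+2}\|\partial_t^jg\|_{L^\infty(Q_{2r})}\Big).
\end{equation}
Second, we have space-like strong unique continuation \cite{AV,EFV,Lin}:
\begin{itemize}
\item[(UC)] if $u$ solves \eqref{heat} with $q$ bounded, and $u(\cdot,t_0)$ vanishes to infinite order at a point of $\Omega$, then $u(\cdot,t_0)\equiv0$ in $\Omega$.
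\end{itemize}

Consider the heat polynomials
\[
H_m(\xi,t)=\sum_{0\le 2k\le m}\frac{m!}{(m-2k)!\,k!}\,\xi^{m-2k}t^k .
\]
Let $\Sigma$ be a piece of $C^{1,1}$ hypersurface with unit normal $\nu$. Its signed distance $d$, positive in the direction of $\nu$, is $C^{1,1}$ near $\Sigma$. We call $\Sigma$ a \emph{wall of order} $m\ge0$ for a solution $u$ if there is a continuous, nowhere vanishing function $c$ on $\Sigma$ such that
\begin{equation}\label{wall}
\big|u(x,t)-c(z)H_m\big(\nu(z)\cdot(x-z),t\big)\big|\le Cr^{m+1}\quad\text{in }Q_r(z),
\end{equation}
uniformly for $z\in\Sigma$ and small $r$. Taking for $z$ the point nearest to $x$, and using \eqref{int}, we obtain locally near $\Sigma$
\begin{equation}\label{ak}
|a|\ge C^{-1}|d|^m,\qquad |\partial_t^ku(\cdot,0)|\le C_k|d|^{m-2k}.
\end{equation}
The second bound is the one violated by $R=x^4-t$.

\begin{theorem}\label{sep}
Let $u$ solve \eqref{heat} with $q$ bounded and $a\not\equiv0$. Then $a\ne0$ almost everywhere. Moreover, let $U\ne\Omega$ be a nonempty open subset which is the interior of its closure in $\Omega$. Then there are a point $z_0\in\Omega\cap\partial U$ and a wall for $u$ through $z_0$ such that $\{d<0\}\subset U$ near $z_0$.
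\end{theorem}

In the next two statements $u$ is a solution with a bounded potential, $\Sigma$ is a wall for $u$, and $B$ is a small ball centered at $z_0\in\Sigma$. The functions $f\in L^\infty(B)$ and $y\in L^2_{loc}(B\times I)$ satisfy
\begin{equation}\label{src}
Ly=fu,\qquad y(\cdot,0)=0,\qquad y=0\ \text{ and }\ f=0\ \text{ where }d<0 .
\end{equation}
A function is called \emph{flat} if it is $O(|d|^\beta)$ for every $\beta>0$ in a fixed neighborhood of $z_0$.

\begin{theorem}\label{cross}
If \eqref{src} holds and $f$ is flat, then $f=0$ near $z_0$.
\end{theorem}

\begin{theorem}\label{flat}
If \eqref{src} holds, then $f$ is flat.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Set $u=u_2$, $y=u_1-u_2$ and $f=q_2-q_1$, so that $Ly=fu$ and $y(\cdot,0)=0$. Let $U$ be the interior of the relatively closed set of those $x\in\Omega$ for which $y(x,\cdot)\equiv0$. It contains $\omega$ and is the interior of its closure. In $U$ we have $fa=0$, hence $f=0$ almost everywhere by Theorem \ref{sep}.

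Suppose that $U\neq\Omega$, and take $z_0$ and $\Sigma$ from Theorem \ref{sep}. Then \eqref{src} holds. By Theorems \ref{flat} and \ref{cross}, $f=0$ in a ball $B'$ centered at $z_0$. Thus $Ly=0$ in $B'\times I$, and $y=0$ in $(B'\cap U)\times I$. By (UC), applied at each time, $y=0$ in $B'\times I$. Hence $z_0\in U$, a contradiction.
\end{proof}

\section{Separating sets of zeros}
We follow the approach to nodal sets through pointwise expansions, see \cite{AV88,Han,HL}. Degrees and orders of derivatives are parabolic, that is, $t$ counts twice.

\begin{proof}[Proof of Theorem \ref{sep}]
Let $z$ range in a compact subset of $\Omega$ and fix a small $r_0$. Suppose that, for an integer $k\ge0$, we have $|u|\le Ar^k$ in $Q_r(z)$ for all $r\le r_0$. We claim that there is a caloric polynomial $P^k_z$, homogeneous of degree $k$ or zero, such that
\begin{equation}\label{exp}
|u(x,t)-P_z^k(x-z,t)|\le C_kAr^{k+1}\quad\text{in }Q_r(z),\quad r\le r_0 .
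\end{equation}
Let $r_j=2^{-j}r_0$, and let $h_j$ be caloric in $Q_{r_j}(z)$ and equal to $u$ on the parabolic boundary. By the maximum principle, $|u-h_j|\le CAr_j^{k+2}$. Hence the derivatives of order $l$ of $h_{j+1}-h_j$ are bounded by $CAr_j^{k+2-l}$ in $Q_{r_{j+2}}(z)$. Therefore the Taylor polynomials of degree $k$ of $h_j$ at $(z,0)$ converge to a caloric polynomial, with an error at most $CAr_j^{k+2}$ on $Q_{r_j}(z)$. Also, in $Q_{r_{j+1}}(z)$ the derivatives of $h_j$ of orders $k+1$ and $k+2$ are bounded by $CA$ and $CA(j+1)$, respectively. Taylor's formula gives \eqref{exp}, and the bound $|u|\le Ar^k$ excludes terms of degree less than $k$.

We start from $k=0$ and pass from $k$ to $k+1$ as long as $P_z^k=0$. By (UC) the process stops at some $k=m(z)$. For each $k$, \eqref{exp} holds with a locally uniform constant at all points where $m(z)\ge k$. A caloric polynomial is determined by its restriction to $t=0$. Hence $r^{-m(z)}a(z+r\,\cdot)$ converges locally uniformly to a nonzero polynomial as $r\to0$. So $\{a=0\}$ has density zero at every point, and is a null set.

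Now let $\Gamma=\Omega\cap\partial U$, which is nonempty, and let $m=\min_{z\in\Gamma}m(z)$. If $m=0$, then $a\ne0$ at a point of $\Gamma$. Take a nearby point of $U$ and the largest ball in $U$ centered there. It touches $\Gamma$ at a point $z_0$ with $a(z_0)\ne0$, and near $z_0$ its boundary is the required wall, of order $0$.

Let $m\ge1$, and assume that the minimum is attained at $z_0=0$. For $z\in\Gamma$ put $p_z=P_z^m(\cdot,0)$, so that $p_0\ne0$. If $x,z\in\Gamma$ are close to $0$ and $r=|x-z|$, then by \eqref{exp} the polynomial $p_x(\cdot-x)-p_z(\cdot-z)$ is bounded by $Cr^{m+1}$ on $B_r(x)$. Estimating its derivatives of orders $m$ and $m-1$ at $x$, we find
\begin{equation}\label{jets}
\|p_x-p_z\|\le C|x-z|,\qquad |(\partial^\alpha p_z)(x-z)|\le C|x-z|^2\quad\text{for }|\alpha|=m-1 .
\end{equation}
Choose such an $\alpha$ for which the linear form $\ell_z=\partial^\alpha p_z$ is nonzero at $z=0$, and rotate so that $\ker\ell_0=\{x_n=0\}$. Write $x=(x',x_n)$. By \eqref{jets}, $|x_n-z_n|\le\frac12|x'-z'|$ for $x,z\in\Gamma$ near $0$. Thus, in a small cylinder $\{|x'|<\rho,\ |x_n|<\rho\}$, the set $\Gamma$ lies in the graph $\Sigma$ of a $\frac12$-Lipschitz function. (If $n=1$, then $\Sigma$ is a point.)

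The two sides of $\Sigma$ in the cylinder are connected and do not meet $\Gamma$. So each lies either in $U$ or in $\Omega\setminus\overline U$. Both of these open sets accumulate at $0$, because $U$ is the interior of its closure. Therefore one side lies in each of them, and $\Sigma\subset\Gamma$.

Now \eqref{jets} holds on all of $\Sigma$. It shows that $\Sigma$ has the tangent plane $\ker\ell_z$ at $z$, with Lipschitz dependence on $z$. Hence $\Sigma$ is $C^{1,1}$. It also shows that all the forms $\partial^\alpha p_z$, $|\alpha|=m-1$, vanish on this plane. Hence $p_z(\xi)=c(z)(\nu(z)\cdot\xi)^m$, with $c$ continuous and $c(0)\ne0$. Then $P_z^m(\xi,t)=c(z)H_m(\nu(z)\cdot\xi,t)$, and \eqref{exp} becomes \eqref{wall}.
\end{proof}

\section{The weighted estimate}
We take $z_0=0$. The first lemma says that a solution which vanishes on one side of $\Sigma$ inherits the decay of the right hand side.

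\begin{lemma}\label{side}
Let $v$ be bounded and vanish where $d<0$, and let $\beta\ge0$. If $|Lv|\le Cr^\beta$ in $Q_r(z,t_0)$ for small $r$, where $z\in\Sigma$, then $|v|\le C'r^{\beta+2}$ in $Q_r(z,t_0)$ for small $r$. The conclusion is locally uniform in $(z,t_0)$ if the hypothesis is.
\end{lemma}

\begin{proof}
For every $\eta>0$ and all sufficiently small $r$,
\[
\sup_{Q_r(z,t_0)}|v|\le\eta\sup_{Q_{2r}(z,t_0)}|v|+C_\eta r^2\|Lv\|_{L^\infty(Q_{2r}(z,t_0))}.
\]
Indeed, otherwise rescaling and interior compactness would produce a caloric function in $Q_2$ which vanishes for $x$ in a half space, and whose modulus has supremum $1$ on $Q_1$. This contradicts analyticity in $x$. We take $\eta=2^{-\beta-3}$ and iterate.
\end{proof}

Negative powers of $d$ are the usual weights for flat solutions of Fuchsian problems \cite{AB}. We combine them with a regular weight, which has its own parameter and localizes in space and time. Set
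\[
\psi=-d+\tfrac\Lambda2d^2-|x|^2,\qquad D=B_\rho(0)\cap\{d>0\}.
\]

\begin{lemma}\label{carl}
There are $\Lambda,\tau_0\ge1$ such that, for all small $\rho$, all $\tau\ge\tau_0$ and $s\ge1$, and all $v\in W^{2,1}_2$ with compact support in $D\times(-\rho,\rho)$,
\begin{equation}\label{cp}
\iint(\tau^3d^{-4}+s^3)\,d^{-2\tau}e^{2s(\psi-t^2)}v^2\le4\iint d^{-2\tau}e^{2s(\psi-t^2)}|Lv|^2 .
\end{equation}
Likewise, for $v\in H^2$ with compact support in $D$,
\begin{equation}\label{ce}
\tau^3\int d^{-2\tau-4}e^{2s\psi}v^2\le4\int d^{-2\tau}e^{2s\psi}|(-\Delta+q_1)v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We require $\rho\le1/8$ and $\Lambda\rho\le1/4$. The constants below do not depend on $\Lambda,\tau,s$. Put
\[
\Psi=-\tau\log d+s\psi,\qquad \mu=\tau d^{-1}+s,\qquad \kappa=\tau d^{-2}+\Lambda s .
\]
Since $|\nabla d|=1$ and $\nabla^2d$ is bounded, we have in $D$
\begin{gather*}
-\nabla\Psi\cdot\nabla d\ge\mu/2,\qquad|\nabla\Psi|\le2\mu,\qquad
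\nabla^2\Psi=\kappa\,\nabla d\otimes\nabla d+O(\mu),\\
\kappa\ge\Lambda\mu,\qquad|\Delta\kappa|\le C\tau^{-2}\kappa\mu^2,\qquad|\Delta\mu|\le C\mu^3 .
\end{gather*}
With $w=e^{\Psi-st^2}v$ we obtain $e^{\Psi-st^2}Lv=\mathcal Sw+\mathcal Tw+O(\mu)w$, where
\[
\mathcal Sw=-\Delta w-|\nabla\Psi|^2w,\qquad \mathcal Tw=\partial_tw+2\nabla\Psi\cdot\nabla w+\kappa w .
\]
By density we may assume that $w$ is smooth. We have $\iint\mathcal Sw\,\partial_tw=0$, and integration by parts gives
\begin{align*}
2\iint\mathcal Sw\,\mathcal Tw&=\iint\Big[4\nabla^2\Psi(\nabla w,\nabla w)+4\nabla^2\Psi(\nabla\Psi,\nabla\Psi)w^2-(\Delta\kappa)w^2\\
&\qquad\qquad+2(\kappa-\Delta\Psi)\big(|\nabla w|^2-|\nabla\Psi|^2w^2\big)\Big]\\
&\ge\iint\Big[\big(\tfrac34\kappa\mu^2-C\mu^3\big)w^2-C\mu|\nabla w|^2\Big],
\end{align*}
provided that $\tau_0$ is large. Moreover,
\begin{align*}
C\iint\mu|\nabla w|^2&=C\iint\Big[\mu w\,\mathcal Sw+\big(\mu|\nabla\Psi|^2+\tfrac12\Delta\mu\big)w^2\Big]\\
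&\le\iint|\mathcal Sw|^2+C'\iint\mu^3w^2 .
\end{align*}
Consequently
\[
2\iint|e^{\Psi-st^2}Lv|^2\ge\iint\big(\tfrac34\kappa\mu^2-C''\mu^3\big)w^2\ge\tfrac12\iint\kappa\mu^2w^2
\]
for $\Lambda\ge4C''$. Since $\kappa\mu^2\ge\tau^3d^{-4}+s^3$, this proves \eqref{cp}. The same computation without the variable $t$ proves \eqref{ce}.
\end{proof}

A single application of \eqref{cp} gains only two powers of $d$, while division by $a$ costs $m$ of them. We recover the difference by differentiating repeatedly in time.

\begin{proof}[Proof of Theorem \ref{cross}]
We have $L\partial_t^ky=f\partial_t^ku$. By Lemma \ref{side} and \eqref{int}, all the functions $\partial_t^ky$ and $\nabla\partial_t^ky$ are flat in $D$, uniformly for $|t|\le\rho$, once $\rho$ is small. Lemma \ref{carl} therefore applies to $\partial_t^ky$ after cutting off only near $|x|=\rho$ and $|t|=\rho$. Indeed, the errors caused by a further cutoff at $d=\varepsilon$ tend to zero with $\varepsilon$.

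Let $y_k=\partial_t^ky(\cdot,0)$. Since $y_0=0$, the equation gives
\[
y_1=fa,\qquad(-\Delta+q_1)y_k=f\,\partial_t^ku(\cdot,0)-y_{k+1}.
\]
By \eqref{ak} we deduce, in $D$,
\begin{equation}\label{chain}
|f|\le Cd^{-m}|y_1|,\qquad|(-\Delta+q_1)y_k|\le|y_{k+1}|+C_kd^{-2k}|y_1| .
\end{equation}
Take nonnegative cutoffs $\chi\in C_0^\infty(B_\rho(0))$ and $\zeta\in C_0^\infty(-\rho,\rho)$, equal to $1$ for $|x|\le\rho/2$ and $|t|\le\rho/2$. Let $\delta=\rho^2/4$. Since $\psi\le-|x|^2$ in $D$, the commutators with these cutoffs are supported where $\psi-t^2\le-\delta$. They are also flat.

Fix an integer $M$ with $2M-2\ge m$, let $\tau\ge2\tau_0+4M$, and set
\[
X_k=\big\|d^{-\tau+2k-2}e^{s\psi}\chi y_k\big\|_{L^2(D)},\qquad1\le k\le M .
\]
Below, $C$ is independent of $\tau$ and $s$, and $C_\tau$ is independent of $s$. We apply \eqref{ce} to $\chi y_k$, with $\tau-2k$ in place of $\tau$. By \eqref{chain},
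\begin{equation}\label{low}
X_k\le C\tau^{-3/2}(X_{k+1}+X_1)+C_\tau e^{-s\delta},\qquad1\le k<M .
\end{equation}

To estimate $X_M$, let $v=\chi\zeta\,\partial_t^My$ and $W=d^{-\tau+2M-2}e^{s(\psi-t^2)}$. Apart from commutators, $Lv$ and $L\partial_tv$ are bounded by $C\chi|f|$. By the choice of $M$ we have $W|f|\le Cd^{-\tau}e^{s\psi}|y_1|$. Hence \eqref{cp} gives, with norms in $L^2(D\times(-\rho,\rho))$,
\[
\|Wv\|+\|W\partial_tv\|\le s^{-3/2}\big(CX_1+C_\tau e^{-s\delta}\big).
\]
Integrating $\partial_t(Wv)$ from $-\rho$ to $0$, we obtain
\begin{equation}\label{top}
X_M\le\|W\partial_tv\|+s\|Wv\|\le Cs^{-1/2}X_1+C_\tau e^{-s\delta}.
\end{equation}

We add \eqref{low} and \eqref{top} and fix $\tau$ large. For all large $s$ the terms $X_k$ on the right are absorbed, so that $X_1\le C_\tau e^{-s\delta}$. Letting $s\to\infty$, we find $y_1=0$, and thus $f=0$, in $D\cap\{\psi>-\delta\}$. Since $\psi(0)=0$, the proof is complete.
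\end{proof}

\section{Vanishing of infinite order}
We first treat the problem obtained by blowing up at a wall. It is of Fuchsian type in the sense of \cite{BG}. A characteristic exponent with nonnegative real part would give a bounded solution supported on one side. The next proof shows that no such exponent exists, whatever the value of $m$.

\begin{lemma}\label{model}
Let $f\in L^\infty(B_2(0))$ and $y\in L^\infty(Q_2)$ vanish for $x_n<0$, and suppose that
\[
\partial_ty-\Delta y=f(x)H_m(x_n,t),\qquad y(\cdot,0)=0 .
\]
Then $y\equiv0$.
\end{lemma}

\begin{proof}
Let $K=\lfloor m/2\rfloor$. The function $\partial_t^{K+1}y$ is caloric and vanishes for $x_n<0$, so it is zero. Hence $y=\sum_{k=1}^Kt^ky_k(x)/k!$, which settles the case $m\le1$. For $m\ge2$, put $c_k=m!/(m-2k)!$ and $y_{K+1}=0$. Then
\begin{equation}\label{sys}
y_1=x_n^mf,\qquad\Delta y_k=y_{k+1}-c_kx_n^{m-2k}f,\quad1\le k\le K .
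\end{equation}
The problem is invariant under translations in $x'$. After mollifying in $x'$ and slightly shrinking the ball, we may assume that all $x'$-derivatives of $f$ and $y_k$ are bounded.

Let $\mathcal O(\beta)$ be the class of functions on $\{|x'|<1,\ 0<x_n<1\}$ which are $O(x_n^\beta)$ together with all their $x'$-derivatives. Then $f\in\mathcal O(0)$. We claim that
\begin{equation}\label{boot}
f\in\mathcal O(\beta),\ \beta\ge0\quad\Longrightarrow\quad f\in\mathcal O(\beta+2).
\end{equation}
Let $\mathcal J$ denote integration in $x_n$ from $0$, and $\Delta'$ the Laplacian in $x'$. As $y_k$ vanishes for $x_n<0$,
\[
y_k=\mathcal J^2\big(y_{k+1}-c_kx_n^{m-2k}f-\Delta'y_k\big).
\]
The operator $\mathcal J^2\Delta'$ raises the order of vanishing by two. Iterating this identity, and descending from $k=K$, we get $y_k\in\mathcal O(\beta+m-2k+2)$. Successive substitution then yields
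\[
x_n^mf+\sum_{k=1}^Kc_k\,\mathcal J^{2k}(x_n^{m-2k}f)=-\sum_{k=1}^K\mathcal J^{2k}\Delta'y_k\in\mathcal O(\beta+m+2).
\]
We use Cauchy's formula for repeated integrals and the binomial identity
\[
\sum_{k=1}^K\frac{c_k}{(2k-1)!}(1-\sigma)^{2k-1}\sigma^{m-2k}=\frac m2\big[1-(2\sigma-1)^{m-1}\big].
\]
After division by $x_n^m$, they give $g:=(1+\mathcal A-\mathcal B)f\in\mathcal O(\beta+2)$, where
\[
\mathcal Af=\frac m2\int_0^1f(x',\sigma x_n)\,d\sigma,\qquad
\mathcal Bf=\frac m2\int_0^1(2\sigma-1)^{m-1}f(x',\sigma x_n)\,d\sigma .
\]
Set also
\[
\mathcal Cf=\frac m2\int_0^1\sigma^{m/2}f(x',\sigma x_n)\,d\sigma .
\]
Fubini's theorem gives $\mathcal C\mathcal A=\mathcal A-\mathcal C$, that is, $(1-\mathcal C)(1+\mathcal A)=1$. Hence
\[
f-(1-\mathcal C)\mathcal Bf=(1-\mathcal C)g .
\]
In each of the norms $\|x_n^{-\gamma}f\|_{L^\infty}$, $\gamma\ge0$, we have $\|\mathcal B\|\le\frac12$ and $\|\mathcal C\|\le\frac m{m+2}$. Therefore
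\[
\|(1-\mathcal C)\mathcal B\|\le\frac{m+1}{m+2}<1 .
\]
Using $\gamma=0$ we represent $f$ by the Neumann series, and this series converges also for $\gamma=\beta+2$. All the operators commute with $x'$-derivatives, so \eqref{boot} follows.

Thus $f$ is flat. The hyperplane $\{x_n=0\}$ is a wall for $H_m$, so $f=0$ near the origin by Theorem \ref{cross}. By \eqref{sys} all the $y_k$ vanish there too. In the upper half ball they solve the elliptic system $\Delta y_k=y_{k+1}-c_kx_n^{-2k}y_1$, whose coefficients are analytic. Hence they are analytic, and vanish identically. Removing the mollification completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
For $z\in\Sigma$ near $z_0$ and small $r$, define
\begin{align*}
N(z,r)&=r^{-m-2}\sup_{Q_r(z)}|y|+\|f\|_{L^\infty(B_r(z))},\\
G(z,r)&=r^{-m-2}\sup_{Q_r(z)}|y|+\|f\|_{L^\infty(B_r(z)\cap\{d>r/4\})}.
\end{align*}
By \eqref{wall} we have $|Ly|\le Cr^m$ in $Q_r(z)$. So $N$ is bounded, by Lemma \ref{side}. We claim that for every $\eta>0$ there is $r_\eta>0$, independent of $z$, such that
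\begin{equation}\label{gain}
G(z,r)\le\eta N(z,2r)\qquad\text{for }r\le r_\eta .
\end{equation}

Suppose that this fails along $z_j$ and $r_j\to0$. Then $N_j=N(z_j,2r_j)>0$. In coordinates with origin $z_j$ and $\nu(z_j)=e_n$, set
\[
\tilde y_j=\frac{y(r_jx,r_j^2t)}{N_jr_j^{m+2}},\qquad
\tilde f_j=\frac{f(r_jx)}{N_j},\qquad
\tilde u_j=\frac{u(r_jx,r_j^2t)}{r_j^m}.
\]
These functions are uniformly bounded in $Q_2$, and
\[
\big(\partial_t-\Delta+r_j^2q_1(r_jx)\big)\tilde y_j=\tilde f_j\tilde u_j,\qquad\tilde y_j(\cdot,0)=0 .
\]
Along a subsequence, $\tilde u_j\to cH_m(x_n,t)$ uniformly, with $c\neq0$, and $\tilde f_j$ converges weakly-$*$. By \eqref{int}, we may also assume that $\tilde y_j$ and $\partial_t\tilde y_j$ converge locally uniformly in $Q_2$. The limit of $\tilde y_j$ is zero by Lemma \ref{model}. By \eqref{ak}, $|\tilde u_j(\cdot,0)|$ is bounded below where the rescaled distance exceeds $1/4$. So $\tilde f_j=\partial_t\tilde y_j(\cdot,0)/\tilde u_j(\cdot,0)$ tends to zero uniformly on that part of $B_1(0)$. Thus $G(z_j,r_j)/N_j\to0$, a contradiction.

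The quantity $G$ ignores $f$ near $\Sigma$, but every such point is seen at its own scale. Put
\[
N^*(z,r)=\sup\{N(\bar z,\bar r):\ \bar z\in\Sigma,\ |\bar z-z|\le r,\ 0<\bar r\le r\}.
\]
For $\bar z,\bar r$ as here, let $x\in B_{\bar r}(\bar z)$ with $d(x)>0$. Let $\hat z$ be the point of $\Sigma$ nearest to $x$, and let $\hat r=2d(x)$. Then $|\hat z-z|\le3r$, $\hat r\le2r$, and $x$ lies in the open set $B_{\hat r}(\hat z)\cap\{d>\hat r/4\}$. By \eqref{gain}, $|f|\le\eta N^*(z,4r)$ almost everywhere near $x$. Applying \eqref{gain} also at $(\bar z,\bar r)$ to bound the term with $y$, we arrive at
\[
N^*(z,r)\le2\eta N^*(z,4r)\qquad\text{for }r\le r_\eta/2 .
\]
Given $\beta>0$, we choose $2\eta=4^{-\beta}$ and iterate. This gives $N^*(z,r)\le C_\beta r^\beta$, uniformly for $z$ near $z_0$. Hence $f$ is flat.
\end{proof}

\section{Stability and its limits}
Throughout this section $f=q_2-q_1$ and $y_k=\partial_t^ky(\cdot,0)$, so that
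\begin{equation}\label{fa}
fa=y_1-\Delta y_0+q_1y_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{stab}(i)]
As in Alessandrini's treatment of sign changing solutions of an elliptic equation \cite{Al}, we first control $f$ with a weight, and then remove the weight by unique continuation.

Take a sequence of pairs satisfying \eqref{apriori} for which the argument of $\Theta$ tends to zero. It suffices to show that $f^{(j)}\to0$ in $L^1(\Omega)$ along a subsequence. We may assume that the potentials converge weakly-$*$, and that the solutions converge locally uniformly together with their time derivatives. By dominated convergence the limit snapshot $a$ is nontrivial. The limits thus satisfy the hypotheses of Theorem \ref{main}, and the two limit solutions coincide. Then $y_1^{(j)}\to0$ locally uniformly, and \eqref{fa} gives $f^{(j)}a\to0$ in $L^2_{loc}$. By Theorem \ref{sep}, $a\ne0$ almost everywhere. Hence the bounded sequence $f^{(j)}$ tends to zero in measure, and so in $L^1(\Omega)$.
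\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(ii)]
Let the hyperplane be $\{x_1=0\}$. We construct solutions which are linear in $t$. For a function $g(\xi,\vartheta)$ on $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, denote by $\overline g$ its mean in $\vartheta$. Let $Y^j$ be the space of $H^j$ functions which are even in $\vartheta$ and have $\overline g=0$. For $g\in Y^2\subset L^\infty$ define $A(\xi)\ge1+\xi^2$ by
\[
A''=2+\tfrac12\overline{g^2},\qquad A(0)=1,\quad A'(0)=0,
\]
and consider the smooth map
\[
\mathcal F(k,g)=\partial_\xi^2g+k^2\partial_\vartheta^2g+A^{-1}\big[(4-A'')g+g^2-\overline{g^2}\,\big]\in Y^0,\qquad k>0 .
\]
If $\mathcal F(k,g)=0$, direct substitution shows that
\begin{equation}\label{ex}
v=A(x_1)+t\big(2+g(x_1,kx_2)\big),\qquad V=\frac{A''(x_1)-2-g(x_1,kx_2)}{A(x_1)}
\end{equation}
satisfy $\partial_tv-\Delta v+Vv=0$.

We have $\mathcal F(k,0)=0$, and $D_g\mathcal F(k,0)=\partial_\xi^2+k^2\partial_\vartheta^2+2(1+\xi^2)^{-1}$ is a compact perturbation of an isomorphism $Y^2\to Y^0$. The operator $-\partial_\xi^2-2(1+\xi^2)^{-1}$ on $\mathbb R$ has a simple lowest eigenvalue $-k_0^2<0$, with eigenfunction $\phi>0$. Hence the kernel of $D_g\mathcal F(k_0,0)$ is spanned by $\phi(\xi)\cos\vartheta$, and its range is the orthogonal complement of this function. The derivative $\partial_kD_g\mathcal F(k_0,0)$ multiplies this function by $-2k_0$, and so maps it outside the range. These are the hypotheses of the theorem on bifurcation from a simple eigenvalue \cite{CR}. It provides, for small $\sigma$, zeros of $\mathcal F$ with
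\[
k=k_0+o(1),\qquad g=\sigma\phi(\xi)\cos\vartheta+o(\sigma)\quad\text{in }Y^2 .
\]

The function $b=\overline{g^2}$ is bounded. By the equation and Wirtinger's inequality,
\[
b''\ge\big(2k^2-C(1+\xi^2)^{-1}\big)b\ge k_0^2\,b\qquad\text{for large }|\xi| .
\]
Hence $b\le Ce^{-k_0|\xi|}$, uniformly for small $\sigma$.

Let $(v_1,V_1)$ and $(v_2,V_2)$ be given by \eqref{ex} for $g(\xi,\vartheta)$ and for $g(\xi,\vartheta+\pi)$. They have the same $A$. For small $h$ take $\sigma=h^2$ and set
\[
u_i(x,t)=h^2v_i(x/h,t/h^2),\qquad q_i(x)=h^{-2}V_i(x/h).
\]
The $q_i$ are uniformly bounded, and $u_i\to x_1^2+2t$ uniformly in $\Omega\times I$ as $h\to0$. After multiplying both solutions by a fixed constant, \eqref{apriori} holds for large $E$. The two snapshots coincide, and $\|u_1-u_2\|_{L^2(\omega\times I)}\le Ce^{-c/h}$. On the other hand, for $|x_1|<h$,
\[
q_2-q_1=\frac{2\phi(x_1/h)}{1+(x_1/h)^2}\cos(kx_2/h)+o(1),
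\]
so that $\|q_1-q_2\|_{L^1(\Omega)}\ge ch$. Thus $\Theta(Ce^{-c/h})\ge ch$ for all small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(iii)]
By parabolic smoothing, $\nabla a$ and $\Delta a$ are bounded in $\Omega$, and $\partial_tu_2$, $\partial_t^2u_2$ are bounded in $\Omega\times I'$, in terms of $\Omega,T,E$. Since $a=0$ on $\partial\Omega$, every $F\in H^1(\Omega)$ satisfies
\[
\int_\Omega F^2|\nabla a|^2=2\int_\Omega F\,\nabla a\cdot\nabla(aF)+\int_\Omega F\,(aF)\,\Delta a .
\]
Adding $\int_\Omega a^2F^2$ and using $|a|+|\nabla a|\ge1/E$, we obtain the Hardy inequality
\begin{equation}\label{hardy}
\|F\|_{L^2(\Omega)}\le C\|aF\|_{H^1(\Omega)} .
\end{equation}

We recall the estimate of Fursikov and Imanuvilov \cite{FI}. With $\theta(t)=(T^2/4-t^2)^{-1}$, there is a positive $\varphi\in C^2(\overline\Omega)$ such that, for large $s$ and $v\in W^{2,1}_2(\Omega\times I')$ vanishing on $\partial\Omega\times I'$,
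\[
\iint_{\Omega\times I'}\big(s|\nabla v|^2+s^3v^2\big)e^{-2s\theta\varphi}\le C\iint_{\Omega\times I'}|Lv|^2e^{-2s\theta\varphi}+C\iint_{\omega\times I'}v^2 .
\]
We apply it to $v=\partial_ty$ and $v=\partial_t^2y$, for which $|Lv|\le C|f|$. Let $w=e^{-s\theta(0)\varphi}$. Then $e^{-s\theta\varphi}\le w$ everywhere, and $e^{-s\theta\varphi}\ge w/C$ for $|t|\le s^{-1/2}$. Using the elementary inequality
\[
|g(0)|^2\le Cs^{1/2}\int_{|t|\le s^{-1/2}}\big(|g|^2+|g'|^2\big)\,dt
\]
for $g=\partial_ty(x,\cdot)$ and $g=\nabla\partial_ty(x,\cdot)$, we find
\[
\|wy_1\|_{H^1(\Omega)}^2\le Cs^{-1/2}\Big(\|wf\|^2_{L^2(\Omega)}+\|y\|^2_{H^2(I';L^2(\omega))}\Big).
\]
By \eqref{hardy} with $F=wf$, and by \eqref{fa},
\[
\|wf\|_{L^2(\Omega)}\le C\|wy_1\|_{H^1(\Omega)}+C_s\|y_0\|_{H^3(\Omega)} .
\]
We combine the last two inequalities and fix $s$ large enough to absorb the term with $f$ on the right.
\end{proof}

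\end{document}
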